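\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\dpr}{{\mathcal D}'}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\title{The weak closure of the Born-Infeld initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weak limits of divergence free fields with values in the
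Born-Infeld manifold. Every bounded limit is attained by smooth fields, with no
increase of the maximal energy density. We also show that, near the vacuum, a
finite energy solution of Brenier's augmented system is a weak limit of
momentum conserving Born-Infeld solutions only if it takes values in the
Born-Infeld manifold itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^3$ be an open set and let
\[
\Mcal:=\Big\{(D,B,P,h)\in\R^{10}:\ P=D\wedge B,\ \
h=\sqrt{1+|D|^2+|B|^2+|P|^2}\Big\}
\]
be the Born-Infeld manifold. This paper is concerned with the weak limits of
locally integrable solutions $V=(D,B,P,h)$ of
\begin{equation}\label{incl}
\dv D=\dv B=0\quad\text{in }\dpr(\Om),\qquad V\in\Mcal\quad\text{a.e. in }\Om .
\end{equation}
We call such a $V$ a \emph{BI datum}, since \eqref{incl} describes the admissible
initial conditions for the Born-Infeld equations
\begin{equation}\label{BI}
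\partial_tD+\curl\frac{-B+D\wedge P}{h}=0,\qquad
\partial_tB+\curl\frac{D+B\wedge P}{h}=0 .
\end{equation}
Smooth $\Mcal$-valued solutions with $\dv D=\dv B=0$ also satisfy the energy
balance $\partial_th+\dv P=0$ and the momentum balance
\begin{equation}\label{mom}
\partial_tP+\Div T(V)=0,\qquad T(V):=\frac{P\otimes P-D\otimes D-B\otimes B-I}{h}.
\end{equation}
Brenier \cite{Br1} proposed to study these ten evolution equations without the
constraint $V\in\Mcal$. He showed that the convex hull $\Mcal^c$ has interior
points, and suggested that the additional initial conditions of this
\emph{augmented system} arise from BI data by weak completion.

M\"uller and Palombaro \cite[Theorem 1.1]{MP} justified this for a class of
fields. If $\Om$ is bounded and Lipschitz, and $F=(D,B,P,h)$ is piecewise
constant, satisfies $\dv D=\dv B=0$ and takes values in a compact subset of the
interior of $\Mcal^c$, then $F$ is a weak* limit in $L^\infty$ of BI data. Their
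approximating fields are measurable, with a bound that depends on the compact set.
For general $F$ they deduce from \cite{FM} the existence of sequences which
satisfy one of the two conditions in \eqref{incl} approximately.

We remove the assumptions on $\Om$ and $F$, and we obtain smooth approximations
with the best possible bound. For $Y=(D,B,P)\in\R^9$ set
\begin{equation}\label{m}
m(Y):=\Big(1+|Y|^2+2\sqrt{|P-D\wedge B|^2+(P\cdot D)^2+(P\cdot B)^2}\,\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{main}
Let $\Om\subset\R^3$ be open and let $F=(D,B,P,h)\in L^\infty(\Om;\R^{10})$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $\dv D=\dv B=0$ in $\dpr(\Om)$ and $h\ge m(D,B,P)$ a.e.
\item[(b)] $F$ is the weak* limit in $L^\infty$ of a sequence of BI data.
\item[(c)] There are BI data $V_j=(D_j,B_j,P_j,h_j)\in C^\infty(\Om;\R^{10})$ with
\[
V_j\weakst F\ \text{in }L^\infty,\qquad h_j\to h\ \text{in }L^1_{\rm loc},\qquad
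\|h_j\|_{L^\infty}\le\|h\|_{L^\infty}.
\]
\end{enumerate}
If these conditions hold and $h$ is continuous, then $F$ is also the weak* limit
of (measurable) BI data with $h_j=h$ a.e.\ for every $j$.
\end{theorem}

The bound in (c) cannot be lowered, by weak* lower semicontinuity of the norm. It
controls all components, because $|V|^2=2h^2-1$ on $\Mcal$. The continuity of $h$
in the last assertion cannot be omitted (Remark \ref{cantor}).

The energy only provides an $L^1$ bound, so it is natural to allow
concentrations as well.

\begin{theorem}\label{measures}
A distribution $F=(D,B,P,h)$ on $\Om$ is a limit of BI data in $\dpr(\Om)$ if and
only if
\begin{equation}\label{relaxed}
\dv D=\dv B=0,\qquad
\langle F,\varphi\rangle\in\Mcal^c\ \text{ whenever }
0\le\varphi\in C_c^\infty(\Om),\ \int\varphi=1 .
\end{equation}
In this case $F$ is a Radon measure, and it is the local weak* limit of smooth BI
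data.
\end{theorem}

The proofs depend on a precise description of $\Mcal^c$. Brenier's upper bound
for this set was sharpened twice by Serre, see \cite{Se} and the introduction of
\cite{MP}. The second of these bounds is $\Mcal^c\subset\{h\ge m(Y)\}$, and
equality is conjectured in \cite{MP}. (The description of $\Mcal^c$ in
\cite[\S5.3]{Br2} uses the first bound, which lacks the terms $P\cdot D$ and
$P\cdot B$.) We recall the equality being quoted in later lecture notes of
Brenier, but we have not located a proof, and we claim no priority for the formula
itself. What we need is the following stronger statement, in which two points of
equal energy suffice.

\begin{theorem}\label{hull}
The function $m$ is convex and $\sqrt2$-Lipschitz, and
\[
\Mcal^c=\{(Y,h)\in\R^9\times\R:\ h\ge m(Y)\}.
\]
More precisely, let $h\ge m(Y)$ and let $n$ be any unit vector with
$P-D\wedge B\in\R n$. Then there exists $v=(v_D,v_B,v_P)\in\R^9$ such that
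\[
(Y\pm v,h)\in\Mcal,\qquad v_D\cdot n=v_B\cdot n=v_P\cdot n=0 .
\]
\end{theorem}

\begin{proof}
Let $X$ be the skew symmetric $5\times5$ matrix with
$X_{ij}=\sum_k\epsilon_{ijk}P_k$, $X_{i4}=-B_i$, $X_{i5}=D_i$ for $i,j\le3$, and
$X_{45}=1$. Denote its singular values by
$\lambda_1,\lambda_1,\lambda_2,\lambda_2,0$. Then
$\lambda_1^2+\lambda_2^2=1+|Y|^2$, and $\lambda_1^2\lambda_2^2$ is the sum of the
squares of the five principal $4\times4$ Pfaffians. Up to sign, these are
$P\cdot D$, $P\cdot B$ and the components of $P-D\wedge B$. Hence
$m(Y)=\lambda_1+\lambda_2$ is half the nuclear norm of $X$ (the mass of the
associated $2$-vector, cf.\ \cite[1.8]{Fe}). Since $X$ is affine in $Y$, the
function $m$ is convex. The Lipschitz bound follows from
$\lambda_1+\lambda_2\le(2\lambda_1^2+2\lambda_2^2)^{1/2}$, applied to the
difference of two such matrices. As $m(Y)=h$ on $\Mcal$, we recover Serre's
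inclusion.

It remains to construct $v$. Identify $n^\perp$ with $\C$ so that multiplication
by $i$ is $n\wedge\cdot\,$, and write $D=an+z_1$, $B=bn+z_2$, $p=P\cdot n$. Then
\begin{equation}\label{cross}
D\wedge B=i(az_2-bz_1)+\im(\bar z_1z_2)\,n .
\end{equation}
Keeping $a,b,p,h$ fixed and letting $z_1,z_2$ vary, we obtain an affine space
\begin{equation}\label{E}
E:=\big\{\big(an+z_1,\ bn+z_2,\ pn+i(az_2-bz_1),\ h\big):z_1,z_2\in\C\big\}
\end{equation}
which contains the given point. Put
\[
Z:=\sqrt{1+a^2+b^2},\quad q:=|z_1|^2+|z_2|^2+|az_2-bz_1|^2,\quad
\nu:=p-\im(\bar z_1z_2).
\]
On $E$ we have $P-D\wedge B=\nu n$, $P\cdot D=\nu a$ and $P\cdot B=\nu b$, so that
\[
1+|Y|^2=Z^2+q+p^2,\qquad m(Y)^2=1+|Y|^2+2Z|\nu| .
\]
We use on $E$ the coordinates
\begin{equation}\label{w}
w_\pm:=\frac{(1+b^2)z_1-(ab\pm iZ)z_2}{\sqrt{1+b^2}} .
\end{equation}
Since $a^2b^2+Z^2=(1+a^2)(1+b^2)$, expanding the square gives
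$|w_\pm|^2=q\pm2Z\im(\bar z_1z_2)$. With $r_\pm^2:=h^2-(Z\mp p)^2$ it follows that
\[
r_\pm^2-|w_\pm|^2=h^2-1-|Y|^2\pm2Z\nu .
\]
Therefore
\begin{equation}\label{discs}
E\cap\{h\ge m\}=\{|w_\pm|\le r_\pm\},\qquad E\cap\Mcal=\{|w_\pm|=r_\pm\}.
\end{equation}
Every point of a closed disc is the midpoint of two, possibly equal, points of the
boundary circle. Applying this to $w_+$ and to $w_-$ yields $v$.
\end{proof}

Finally we ask whether weak completion is compatible with the evolution. For
bounded sequences of smooth solutions which depend on one space variable, weak
limits do solve the augmented system, see \cite{Br1} and \cite[\S5.3]{Br2}. For
localized fields in three dimensions the answer is different.

\begin{theorem}\label{dynamic}
\textup{(i)} Every constant $F=(Y,h)\in\Mcal^c$ is the weak* limit in
$L^\infty(\R\times\R^3)$ of smooth global solutions $V_j$ of \eqref{incl},
\eqref{BI} with $h_j\equiv h$.

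\textup{(ii)} Let $J$ be an open interval. Suppose that
$V_j\in L^1_{\rm loc}(J\times\R^3;\R^{10})$ take values in $\Mcal$, satisfy
\eqref{mom}, and converge in the sense of distributions to
$V=(Y,h)\in L^\infty(J\times\R^3;\R^{10})$. Assume that
\[
h\le\tfrac54\ \text{ a.e.},\qquad h^2-1-|Y|^2\in L^1(J\times\R^3).
\]
If $V$ satisfies \eqref{mom}, then $V\in\Mcal$ a.e.
\end{theorem}

The integrability condition holds if $J$ is bounded and the energy
$\int(h-1)\,dx$ is bounded in time. By (i) it cannot be dropped. No smallness is
required of the $V_j$. We do not know whether a restriction on the size of $h$ is
necessary in (ii).

Section \ref{sec-ci} contains the convex integration arguments. The delicate point
is to combine smoothness with the bound in Theorem \ref{main}(c). For instance,
$(2e_1,2e_2,0,\sqrt{17})$ belongs to $\Mcal^c$, but the point of $\Mcal$ with the
same $D$ and $B$ has energy $5$. Cutting off an oscillation around this state
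therefore violates the bound. We repair the transition regions with Gromov's
method of loops \cite[\S2.4]{Gr}. The iteration which prescribes the energy
exactly follows a familiar scheme, cf.\ \cite{DS}. The theorems are deduced in
Section \ref{sec-appl}.

\section{Notation}

We write $F=(Y,h)$, $Y=(u,P)$ and $u=(D,B)\in\R^6$. A field with values in $\R^6$,
$\R^9$ or $\R^{10}$ is called \emph{solenoidal} if its $D$ and $B$ components are
divergence free. We set
\[
H(u):=m(D,B,D\wedge B)=\sqrt{1+|D|^2+|B|^2+|D\wedge B|^2},
\]
\[
\mu(Y):=P-D\wedge B,\qquad \delta(Y,h):=h^2-1-|Y|^2 .
\]
Thus $\Mcal$ is the graph of $u\mapsto(D\wedge B,H(u))$. By Theorem \ref{hull},
\begin{equation}\label{defect}
|H(u)-m(Y)|\le\sqrt2\,|\mu|,\qquad\text{and on }\Mcal^c:\quad
2|\mu|\le\delta,\quad 0\le h-m(Y)\le\delta .
\end{equation}
In particular, a point of $\Mcal^c$ lies in $\Mcal$ if and only if $\delta=0$.

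Given a unit vector $n$, let $N_n:=n^\perp\times n^\perp\subset\R^6$, and split
$u=u^\parallel+u^\perp$ orthogonally with $u^\perp\in N_n$. We define the
continuous function
\[
g(u,n):=\min_{t\in\R}m(D,B,D\wedge B+tn)\le H(u).
\]

\section{Convex integration under an energy constraint}\label{sec-ci}

We localize oscillations in the usual way. Let $\phi(x,s)\in n^\perp$ be smooth,
compactly supported in $x$, and $1$-periodic with mean zero in $s$. Set
$\Phi(x,s):=\int_0^s\phi(x,\sigma)\,d\sigma$. Then
\begin{equation}\label{corr}
-\frac1k\curl\big[n\wedge\Phi(x,k\,x\cdot n)\big]=\phi(x,k\,x\cdot n)+O(1/k)
\end{equation}
uniformly as $k\to\infty$. The left hand side is divergence free and vanishes
outside the support of $\phi$ in $x$.

The first lemma makes the defect $\delta$ small in the mean.

\begin{lemma}\label{perturb}
Let $U\subset\R^3$ be open and let $(Y,h)$ be continuous on $U$ with $m(Y)<h$. Let
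$K\subset U$ be compact and $\e>0$. Then there are solenoidal fields
$\psi_k\in C_c^\infty(U;\R^9)$ such that $\psi_k\weakst0$ in $L^\infty$ and
\[
m(Y+\psi_k)<h\ \text{ in }U,\qquad\int_K\delta(Y+\psi_k,h)\,dx<\e .
\]
\end{lemma}

\begin{proof}
Fix a compact neighbourhood $K'\subset U$ of $K$, and let $\eta>0$ be so small
that $h-m(Y)\ge2\eta$ on $K'$. Cover $K$ by finitely many closed cubes
$Q_i\subset K'$ of a grid, with centres $x_i$, such that
\[
|h-h(x_i)|+\sqrt2\,|Y-Y(x_i)|<\eta\quad\text{on }Q_i .
\]
Apply Theorem \ref{hull} to $(Y(x_i),h(x_i)-2\eta)$ to obtain $n_i$ and $v_i$. By
convexity and the Lipschitz bound,
\begin{equation}\label{room}
m(Y+tv_i)<h-\eta\quad\text{on }Q_i\text{ for }|t|\le1 .
\end{equation}
Since $\delta$ vanishes at both endpoints, the parallelogram law gives
\begin{equation}\label{gain}
|v_i|^2=\delta(Y(x_i),h(x_i)-2\eta)=\delta(Y,h)+O(\eta)\quad\text{on }Q_i,
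\end{equation}
with a constant that depends only on $\max_{K'}h$.

Choose cut-off functions $0\le\chi_i\le1$ supported in the interior of $Q_i$, and
a smooth $1$-periodic function $f$ with $|f|\le1$ and mean zero. Using
\eqref{corr} for the $D$ and $B$ components, we find solenoidal fields
\[
\psi_k=\sum_i\chi_i(x)f(k\,x\cdot n_i)v_i+O(1/k)
\]
supported in $\bigcup_i\supp\chi_i$. They tend to zero weakly*, and
$m(Y+\psi_k)<h$ for large $k$ by \eqref{room}. Moreover
\[
\lim_{k\to\infty}\int_{Q_i}\delta(Y+\psi_k,h)\,dx
=\int_{Q_i}\Big(\delta(Y,h)-\chi_i^2|v_i|^2\int_0^1f^2\Big)dx .
\]
By \eqref{gain}, the sum of these limits is less than $\e$ if $\eta$ is small and
$\chi_i$ and $|f|$ are close to $1$ in the mean. Since $\delta\ge0$ on $\Mcal^c$,
the assertion holds after discarding finitely many $k$.
\end{proof}

Iteration gives solutions with prescribed energy density.

\begin{lemma}\label{exact}
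Let $(Y,h)$ be bounded and continuous on $U$ with $m(Y)<h$. Then there are
$Y^j\weakst Y$ in $L^\infty(U;\R^9)$ such that $(Y^j,h)\in\Mcal$ a.e.\ and the
extension of $Y^j-Y$ by zero is solenoidal in $\R^3$.
\end{lemma}

\begin{proof}
We work in the Hilbert space $L^2(U,e^{-|x|}dx;\R^9)$. Fix $\e>0$ and finitely many
elements $\varphi_1,\dots,\varphi_N$ of this space. Starting from $Y_0=Y$, Lemma
\ref{perturb} allows us to choose $Y_{i+1}$ inductively so that $Y_{i+1}-Y_i$ is
smooth, solenoidal and compactly supported in $U$, and
\[
m(Y_{i+1})<h,\qquad\int_U\delta(Y_{i+1},h)e^{-|x|}dx\le2^{-i},\qquad
|\langle Y_{i+1}-Y_i,\varphi\rangle|\le\e2^{-i}
\]
for all $\varphi\in\{\varphi_1,\dots,\varphi_N,Y_0,\dots,Y_i\}$. The second
condition shows that $\|Y_i\|^2$ converges. For $i>l$ the third gives
\[
\|Y_i-Y_l\|^2=\|Y_i\|^2-\|Y_l\|^2-2\langle Y_i-Y_l,Y_l\rangle
\le\|Y_i\|^2-\|Y_l\|^2+4\e2^{-l}.
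\]
Hence $Y_i$ converges strongly. The limit $Y_\infty$ satisfies $m(Y_\infty)\le h$
and $\delta(Y_\infty,h)=0$, so $(Y_\infty,h)\in\Mcal$ a.e. The extension of
$Y_\infty-Y$ is solenoidal, and
$|\langle Y_\infty-Y,\varphi_l\rangle|\le2\e$ for $l\le N$. Since
$|Y_\infty|\le h$, it suffices to let $\e\to0$ while the $\varphi_l$ exhaust a
countable dense set.
\end{proof}

We turn to smooth solutions. Here the inequality $m(Y)<h$ must be replaced by a
bound on $H(u)$ at \emph{every} point. We first record the properties of $g$ that
will be used.

\begin{lemma}\label{gprop}
Let $u\in\R^6$ and let $n,n'$ be unit vectors.
\begin{enumerate}
\item[1.] The function $g(\cdot,n)$ is convex on $u+N_n$.
\item[2.] There exists $v\in N_n$ with $H(u\pm v)=g(u,n)$.
\item[3.] The function $t\mapsto H(u^\parallel+tu^\perp)$ is nondecreasing for
$t\ge0$.
\item[4.] $g(u,n')\le g(u,n)+3g(u,n)^2|n-n'|$.
\end{enumerate}
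\end{lemma}

\begin{proof}
By \eqref{cross}, the component of $D\wedge B$ orthogonal to $n$ is affine on
$u+N_n$. There $g$ is obtained by minimizing the convex function $m$ over the free
variable $P\cdot n$, which proves 1. Let $t_0$ attain the minimum defining
$g=g(u,n)$. Assertion 2 is Theorem \ref{hull} for the point
$(u,D\wedge B+t_0n,g)$. In the notation of the proof of that theorem,
\[
H(u^\parallel+tu^\perp)^2=Z^2+t^2q+t^4(\im\bar z_1z_2)^2,
\]
which gives 3. Finally $|t_0|\le g+|D\wedge B|\le\frac32g^2$, so 4 follows from
the Lipschitz bound for $m$.
\end{proof}

The next lemma enlarges the set on which $H$ is controlled, using oscillations in
one direction.

\begin{lemma}\label{loops}
Let $u\in C^\infty(\Om;\R^6)$, let $\ell:\Om\to\R$ be lower semicontinuous and let
$n$ be a unit vector. Let $U\subset\Om$ be open, $G\subset U$ compact and $C$
closed in $\Om$. Assume that
\[
g(u,n)<\ell\ \text{ on }U,\qquad H(u)<\ell\ \text{ on }C .
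\]
Then there is a solenoidal $\psi\in C_c^\infty(U;\R^6)$ such that
\[
g(u+\psi,n)<\ell\ \text{ on }U,\qquad H(u+\psi)<\ell\ \text{ on }C\cup G .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $G$, and put
$K:=\supp\chi$. Let $O_0:=\{H(u)<\ell\}$, an open set containing $C$, and let
$v_0:=0$. By Lemma \ref{gprop}.2 we can cover $K\setminus O_0$ by open sets
$O_1,\dots,O_N\subset U\setminus C$ and choose constants $v_l\in N_n$ such that
$H(u\pm v_l)<\ell$ on $O_l$. Let $0\le\lambda_l\in C_c^\infty(O_l)$, $0\le l\le N$,
have sum $1$ near $K$. By compactness and Lemma \ref{gprop}.3 there is $\e>0$ with
\begin{equation}\label{rays}
H\big(u^\parallel+t(u^\perp\pm v_l)\big)<\ell\quad\text{on }\supp\lambda_l
\ \text{ for }0\le t\le(1+\e)^2 .
\end{equation}

We build loops out of these rays. Order the $L=2N+2$ pairs $\alpha=(l,\pm)$ in any
way, and for $x$ near $K$ set
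\[
p_\alpha:=\frac{\lambda_l}2,\qquad d_\alpha:=\frac{p_\alpha+\e/L}{1+\e},\qquad
s_\alpha:=\sum_{\alpha'<\alpha}d_{\alpha'} .
\]
The $d_\alpha$ are positive and sum to $1$. Choose $\beta\in C_c^\infty(0,1)$ with
$0\le\beta\le1+\e$ and $\int\beta=1$. Define
\[
f_\alpha(x,s):=\frac{p_\alpha}{d_\alpha}\,
\beta\Big(\frac{s-s_\alpha}{d_\alpha}\Big)\quad(0\le s\le1),
\]
and extend periodically in $s$. These functions are smooth, at most one of them is
nonzero at any $(x,s)$, and they satisfy $0\le f_\alpha\le(1+\e)^2$ and
$\int_0^1f_\alpha\,ds=p_\alpha$. Hence the loop
\[
\gamma(x,s):=u^\parallel(x)+\sum_{\alpha=(l,\pm)}f_\alpha(x,s)\,(u^\perp(x)\pm v_l)
\]
lies in $u(x)+N_n$ and has mean $u(x)$. By \eqref{rays} it satisfies
$H(\gamma)<\ell$ for $x\in K$.

Let $\phi:=\chi(\gamma-u)$. On $K$, Lemma \ref{gprop}.1 gives
\[
g(u+\phi,n)\le(1-\chi)g(u,n)+\chi H(\gamma)<\ell .
\]
On $G$ we have $H(u+\phi)=H(\gamma)<\ell$. On $C\cap K$ only $\lambda_0$ is
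nonzero. There $u+\phi=u^\parallel+tu^\perp$ with $0\le t\le(1+\e)^2$, and
$H(u+\phi)<\ell$ by \eqref{rays}. In each case a continuous function lies strictly
below $\ell$ on a compact set of pairs $(x,s)$, so the inequality survives a
uniformly small error. We may therefore take for $\psi$ the field given by
\eqref{corr}, applied to both components of $\phi$, with $k$ large.
\end{proof}

In general the direction of oscillation has to vary with $x$. The change of
direction costs a little energy, but at each point it occurs a bounded number of
times.

\begin{lemma}\label{repair}
Let $Y=(u,P)\in C^\infty(\Om;\R^9)$ and $\eta>0$. There is a solenoidal
$\psi\in C^\infty(\Om;\R^6)$ which vanishes outside $W:=\{|\mu(Y)|>\eta/2\}$ and
satisfies
\[
H(u+\psi)<m(Y)+9\eta\quad\text{everywhere in }\Om .
\]
\end{lemma}

\begin{proof}
Put $M:=m(Y)+9\eta$, and define $n(x):=\mu/|\mu|$ on $W$. The set
$\Sigma:=\{H(u)\ge m(Y)+\eta\}$ is closed in $\Om$, and $\Sigma\subset W$ by
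\eqref{defect}. Every open cover of $\Om$ has a locally finite open refinement in
which each point belongs to at most four sets, because $\Om$ has covering
dimension three. We can thus cover $\Sigma$ by open sets $U_i\Subset W$,
$i=1,2,\dots$, which are locally finite in $\Om$, have multiplicity at most four,
and are so small that
\begin{equation}\label{dir}
3M(x)^2|n(x)-n_i|<\eta\quad\text{on }U_i
\end{equation}
for suitable unit vectors $n_i$. Choose compact sets $G_i\subset U_i$ whose
interiors still cover $\Sigma$, and let
\[
C_i:=\Om\setminus\bigcup_{l>i}\operatorname{Int}G_l,\qquad
\ell_i:=m(Y)+\eta+2\eta\sum_{l\le i}1_{U_l}.
\]
The functions $\ell_i$ are lower semicontinuous, and $\ell_i\le M$.

We construct smooth fields $u_i$ such that
\begin{equation}\label{ind}
g(u_i(x),n(x))<\ell_i(x)\ \text{ on }W,\qquad H(u_i)<\ell_i\ \text{ on }C_i .
\end{equation}
For $u_0:=u$ this holds because $g(u,n)\le m(Y)$ on $W$ and
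$C_0\cap\Sigma=\emptyset$. Suppose that $u_{i-1}$ has been found, and put
$\ell:=\ell_{i-1}+\eta1_{U_i}$. By \eqref{dir} and Lemma \ref{gprop}.4 we have
$g(u_{i-1},n_i)<\ell$ on $U_i$. Lemma \ref{loops}, with $U_i$, $G_i$, $C_{i-1}$
and $n_i$, provides a solenoidal $\psi_i\in C_c^\infty(U_i;\R^6)$. The field
$u_i:=u_{i-1}+\psi_i$ satisfies $H(u_i)<\ell\le\ell_i$ on
$C_{i-1}\cup G_i\supset C_i$, and $g(u_i,n_i)<\ell$ on $U_i$. A second application
of Lemma \ref{gprop}.4 gives $g(u_i,n)<\ell+\eta=\ell_i$ on $U_i$. Outside $U_i$
nothing has changed, so \eqref{ind} follows.

The sum $\psi:=\sum_i\psi_i$ is locally finite, and each point of $\Om$ lies in
$C_i$ for all large $i$. Hence $\psi$ has the required properties.
\end{proof}

We can now treat smooth fields with values in the interior of $\Mcal^c$.

\begin{theorem}\label{smooth}
Let $F=(Y,h)\in C^\infty(\Om;\R^{10})$ be solenoidal with $m(Y)<h$, and let
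$\e>0$. Then there are smooth BI data $V_j$ such that
\[
h_j<h+\e\ \text{ in }\Om,\qquad h_j\to h\ \text{ in }L^1_{\rm loc},\qquad
V_j\to F\ \text{ in }\dpr(\Om).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{perturb} along an exhaustion of $\Om$ by compact sets. This gives
smooth solenoidal fields $Y_j=(u_j,P_j')$ with $m(Y_j)<h$, $Y_j\to Y$ in
$\dpr(\Om)$, and $\delta_j:=\delta(Y_j,h)\to0$ in $L^1_{\rm loc}$. Let $\psi_j$ be
given by Lemma \ref{repair} for $Y_j$ and $\eta=\e/9$. Let $V_j$ be the
$\Mcal$-valued field whose first six components are $u_j+\psi_j$. It is a smooth
BI datum, and $h_j<h+\e$.

By \eqref{defect}, $\psi_j$ vanishes on $\{\delta_j\le\eta\}$, and on this set
$|V_j-(Y_j,h)|\le3\delta_j$. Thus $V_j-(Y_j,h)$ tends to zero locally in measure.
It is locally uniformly bounded, so it tends to zero in $L^1_{\rm loc}$.
\end{proof}

\section{Weak completion of the Born-Infeld equations}\label{sec-appl}

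\subsection{Initial data}

To pass to general fields we need a regularization which preserves the divergence
constraint on an arbitrary open set. We average pull-backs by diffeomorphisms, in
the spirit of de Rham \cite{dR}.

\begin{lemma}\label{mollify}
Let $F=(Y,h)$ satisfy \eqref{relaxed}. Then $F$ is a Radon measure, and the
following holds.
\begin{enumerate}
\item[1.] There are smooth solenoidal fields $F_\e=(Y_\e,h_\e)$ on $\Om$ with
$m(Y_\e)<h_\e$ which converge to $F$ locally weakly* as measures when $\e\to0$. If
$F\in L^\infty$, then $F_\e\to F$ a.e.\ and $h_\e\le(1+3\e)\|h\|_{L^\infty}$.
\item[2.] Let $F\in L^\infty$, let $h$ be continuous and put $U:=\{h>1\}$. There
are fields $Y_\e$, solenoidal in $\Om$, which vanish outside $U$, are smooth with
$m(Y_\e)<h$ in $U$, and converge to $Y$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
For every unit vector $e\in\R^9$ the distribution $h-e\cdot Y$ is nonnegative.
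Hence $F$ is a Radon measure and $|Y|\le h$.

Let $U=\Om$ in case 1, and $U=\{h>1\}$ in case 2. Given
$\omega:U\to(0,\frac12]$, bounded away from zero on compact sets, there is
$r\in C^\infty(\R^3)$ with
\[
r>0\ \text{ and }\ r+|\nabla r|\le\omega\ \text{ in }U,\qquad r=0\ \text{ outside }U .
\]
Indeed, take $r=\sum_kc_k\chi_k$, where $(\chi_k)$ is a partition of unity on $U$
with compact supports and the $c_k>0$ decrease fast enough. For $|y|\le1$ the map
$\Phi_y(x):=x+r(x)y$ is a diffeomorphism of $\R^3$. It fixes the points outside
$U$, and so it preserves $U$ and $\Om$. With a standard mollifier $\rho$ supported
in the unit ball, define
\[
F^r:=\int\rho(y)\,F\circ\Phi_y\,dy,\qquad
\tilde D:=\int\rho(y)\,(\adj\nabla\Phi_y)\,D\circ\Phi_y\,dy .
\]
Define $\tilde B$ in the same way and put $\tilde Y:=(\tilde D,\tilde B,P^r)$.
After the substitution $z=x+r(x)y$, these are integrals of $F$ against smooth
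kernels for $x\in U$. They therefore make sense for measures and are smooth in
$U$. Moreover $F^r\in\Mcal^c$ in $U$, by \eqref{relaxed}.

A change of variables gives, for $\varphi\in C_c^\infty(\Om)$,
\begin{align*}
\langle\tilde D,\nabla\varphi\rangle
&=\int\rho(y)\,\langle D,\nabla(\varphi\circ\Phi_y^{-1})\rangle\,dy=0,\\
\langle F^r,\varphi\rangle
&=\int\rho(y)\,\big\langle F,(\varphi/\det\nabla\Phi_y)\circ\Phi_y^{-1}\big\rangle\,dy .
\end{align*}
(For measures and $U=\Om$ these identities follow by approximation.) So $\tilde Y$
is solenoidal in $\Om$, and $F^r\to F$ locally weakly* as $\sup\omega\to0$. For
bounded $F$ the convergence also holds at every Lebesgue point. Since
\[
\adj\nabla\Phi_y=(1+y\cdot\nabla r)I-y\otimes\nabla r,
\]
we have in $U$
\begin{equation}\label{moll}
|\tilde Y-Y^r|\le2|\nabla r|\,h^r,\qquad
m(\tilde Y)\le(1+2\sqrt2\,|\nabla r|)\,h^r .
\end{equation}
Assertion 1 follows with $\omega\equiv\e$ and $F_\e:=(\tilde Y,(1+3\e)h^r)$.

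In case 2 we have $\tilde Y=Y=0$ a.e.\ outside $U$. By \eqref{moll} and the
continuity of $h$, we can choose $\omega\le\e$ such that
$m(\tilde Y)\le h+\e(h-1)$ in $U$. Put $Y_\e:=(1-\e)\tilde Y$. As $m$ is convex
and $m(0)=1$,
\[
m(Y_\e)\le(1-\e)\big(h+\e(h-1)\big)+\e=h-\e^2(h-1)<h\quad\text{in }U .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}]
The conditions \eqref{relaxed} hold for BI data and pass to the limit, because
$\Mcal^c$ is closed and convex. Conversely, assume \eqref{relaxed}. Apply Theorem
\ref{smooth} to the fields $F_\e$ of Lemma \ref{mollify}.1. The resulting smooth BI
data are bounded pointwise by $\sqrt2\,(h_\e+\e)$, hence bounded in $L^1$ on
compact sets, uniformly for small $\e$. A diagonal sequence converges to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For bounded $F$, condition (a) is equivalent to \eqref{relaxed}, by Theorem
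\ref{hull} and Lebesgue differentiation. Thus (c)$\Rightarrow$(b)$\Rightarrow$(a).

Assume (a) and let $s:=\|h\|_{L^\infty}$. If $s=1$, then $F$ equals the vacuum
$F_0:=(0,0,0,1)\in\Mcal$ and there is nothing to prove. If $s>1$, take $F_\e$ from
Lemma \ref{mollify}.1 with $\e$ small, and set
\[
F_\e':=(1-\theta)F_\e+\theta F_0,\qquad\theta:=\frac{4\e s}{s-1}<1 .
\]
This field is smooth and solenoidal, and it takes values in $\{m(Y)<h\}$. Its last
component is at most $s+3\e s-\theta(s-1)\le s-\e$. Theorem \ref{smooth}
approximates it by smooth BI data with $h_j<s$. Since $F_\e'\to F$ boundedly and
a.e., and the weak* topology is metrizable on bounded sets, a diagonal sequence
satisfies (c).

Finally let $h$ be continuous. Apply Lemma \ref{exact} in $U=\{h>1\}$ to the
fields $(Y_\e,h)$ of Lemma \ref{mollify}.2, and extend the results by $F_0$ to
$\Om\setminus U$. We obtain BI data in $\Om$ with last component $h$. Again a
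diagonal sequence converges weakly* to $F$.
\end{proof}

\begin{remark}\label{cantor}
Let $A\subset(0,1)$ be open and dense with $|A|<1$, and let $\Om=(0,1)^3$. Put
$h=2$ on $((0,1)\setminus A)^3$ and $h=1$ elsewhere. Then $F=(0,0,0,h)$ satisfies
(a), but no BI datum has energy density $h$. Indeed, for such a datum and
$\varphi\in C_c^\infty((0,1)^2)$, the function
$t\mapsto\int D_1(t,x')\varphi(x')\,dx'$ is Lipschitz because $\dv D=0$. It
vanishes on $A$, hence everywhere. Treating all components of $D$ and $B$ in this
way gives $D=B=0$, which forces $h=1$ a.e.
\end{remark}

\subsection{Time dependent solutions}

The coordinates \eqref{w} are characteristic variables for the one-dimensional
equations, which were studied in \cite{Br1}. This gives the first part of Theorem
\ref{dynamic}.

\begin{proof}[Proof of Theorem \ref{dynamic}(i)]
Let $n$ and $E$ be as in the proof of Theorem \ref{hull}. Consider $E$-valued
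fields which depend only on $t$ and $s=x\cdot n$. They are solenoidal, and
\eqref{BI} becomes
\begin{align*}
(h\partial_t+p\partial_s)z_1&=i\partial_s\big[(1+a^2)z_2-ab\,z_1\big],\\
(h\partial_t+p\partial_s)z_2&=-i\partial_s\big[(1+b^2)z_1-ab\,z_2\big].
\end{align*}
Equivalently, $h\partial_tw_\pm+(p\pm Z)\partial_sw_\pm=0$.

Let $w_\pm^0$ be the coordinates of $F$, so that $|w^0_\pm|\le r_\pm$. There are
smooth periodic functions $W_\pm$ with $|W_\pm|=r_\pm$ and mean $w_\pm^0$. If
$|w^0_\pm|=r_\pm$, take a constant. Otherwise take
$W_\pm(s)=r_\pm(e^{is}+c)/(1+\bar ce^{is})$ with $c=w_\pm^0/r_\pm$. The fields
$V_j$ with coordinates
\[
w_\pm=W_\pm\Big(j\Big(s-\frac{p\pm Z}h\,t\Big)\Big)
\]
solve \eqref{BI} and take values in $\Mcal$ by \eqref{discs}. They converge weakly*
to $F$ because the coordinates are affine.
\end{proof}

For the second part we compare $T(V)$ with the weak limit of $T(V_j)$. The
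difference is divergence free, so its trace has integral zero (the virial
identity). We show that this trace is negative wherever $V\notin\Mcal$.

\begin{proof}[Proof of Theorem \ref{dynamic}(ii)]
Step 1. The limit of the fluxes.
Since $\Mcal^c$ is closed and convex, $V\in\Mcal^c$ a.e. Write
$\xi:=(1,D,B,P)\in\R^{10}$, and divide symmetric $10\times10$ matrices $Q$ into
blocks $Q_{00},Q_{DD},Q_{DB},\dots$ accordingly. Define the linear maps
\begin{align*}
\mathcal T(Q)&:=Q_{PP}-Q_{DD}-Q_{BB}-Q_{00}I,\\
\mathcal N(Q)&:=\begin{pmatrix}Q_{00}+\tr Q_{DD}&\tr Q_{DB}\\
\tr Q_{DB}&Q_{00}+\tr Q_{BB}\end{pmatrix}.
\end{align*}
Note that $Q\ge0$ implies $\mathcal N(Q)\ge0$. If $\Gamma$ is the $2\times2$ Gram
matrix of $D$ and $B$, then
\[
\mathcal T\Big(\frac{\xi\otimes\xi}h\Big)=T(V),\qquad
N_0:=\mathcal N\Big(\frac{\xi\otimes\xi}h\Big)=\frac{I+\Gamma}h,\qquad
\det N_0=\frac{H(u)^2}{h^2}.
\]
In particular the matrices $Q_j:=\xi_j\otimes\xi_j/h_j\ge0$ satisfy $\tr Q_j=h_j$
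and $\det\mathcal N(Q_j)=1$. The positive functions $h_j$ converge as
distributions, so they are bounded in $L^1_{\rm loc}$. A subsequence of $Q_j$ thus
converges to a positive semidefinite measure $Q$ with trace $h$, and
$Q\in L^\infty$.

The conditions $h\ge1$, $Q\ge\xi\otimes\xi/h$ and $\det\mathcal N(Q)\ge1$ define a
closed convex set of triples $(\xi,h,Q)$, since $\sqrt{\det}$ is concave on
positive semidefinite $2\times2$ matrices. They therefore hold a.e.\ in the limit.
With $\delta=\delta(V)$ we obtain
\[
R:=Q-\frac{\xi\otimes\xi}h\ge0,\qquad\tr R=\frac\delta h,\qquad
\det\big(N_0+\mathcal N(R)\big)\ge1 .
\]

Step 2. The virial identity.
Passing to the limit in \eqref{mom} gives $\partial_tP+\Div\mathcal T(Q)=0$. As $V$
also satisfies \eqref{mom}, the matrix $S:=\mathcal T(R)$ has $\Div S=0$. Moreover
$|S|\le C\delta\in L^1(J\times\R^3)$. Test with $\zeta(t)\chi(x/L)\,x$, where
$\zeta\in C_c^\infty(J)$ and $\chi\in C_c^\infty(\R^3)$ equals $1$ near the origin.
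Letting $L\to\infty$, dominated convergence yields
\begin{equation}\label{virial}
\int_{\R^3}\tr S\,dx=0\quad\text{for a.e. }t\in J .
\end{equation}

Step 3. The sign of the trace.
Put $\tau:=\tr\mathcal N(R)\ge0$. By the definitions,
\[
\tr S=\tr R-2\tau=\frac\delta h-2\tau .
\]
Where $\delta=0$ we have $R=0$ and $\tr S=0$. We claim that $\tr S<0$ a.e.\ on
$\{\delta>0\}$. Suppose instead that $\delta>0$ and $\tau\le\delta/(2h)$ at a point
where the conclusions of Step 1 hold. Let $\gamma_1\ge\gamma_2\ge0$ be the
eigenvalues of $\Gamma$, so that $|D\wedge B|=\sqrt{\gamma_1\gamma_2}$. Expanding
the determinant,
\[
1\le\det\big(N_0+\mathcal N(R)\big)
\le\frac{H(u)^2}{h^2}+\frac{1+\gamma_1}h\,\tau+\frac{\tau^2}4 ,
\]
and therefore
\[
h^2-H(u)^2\le\frac{1+\gamma_1}2\,\delta+\frac{\delta^2}{16}.
\]
On the other hand, by \eqref{defect},
\[
h^2-H(u)^2=\delta+|P|^2-|D\wedge B|^2\ge\delta-2|D\wedge B|\,|\mu|
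\ge\delta\,(1-\sqrt{\gamma_1\gamma_2}).
\]
We combine the two estimates and divide by $\delta/2$. Using
$2\sqrt{\gamma_1\gamma_2}\le\frac23\gamma_1+\frac32\gamma_2$, we find
\[
1\le\gamma_1+2\sqrt{\gamma_1\gamma_2}+\frac\delta8
\le\frac53(\gamma_1+\gamma_2+\delta)\le\frac53(h^2-1)\le\frac{15}{16}.
\]
This contradiction proves the claim. Together with \eqref{virial} it gives
$\delta=0$ a.e., that is, $V\in\Mcal$ a.e.
\end{proof}

\begin{remark}
Let $\chi\in C_c^\infty(\R^3)$ be nonzero with $0\le\chi\le1$, and let
$F=(0,0,0,1+\chi/5)$. By Theorem \ref{main}, $F$ is a weak* limit of smooth BI
data. The augmented system is symmetric hyperbolic in the variables
$(1,D,B,P)/h$, see \cite{Br1} and \cite[\S3.1]{An}. It therefore has a smooth
solution $V$ with initial value $F$ for a short time. This solution equals the
vacuum outside a compact set, satisfies $h\le5/4$, and does not take its values in
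$\Mcal$. By Theorem \ref{dynamic}(ii), on no interval $(0,t_0)$ is $V$ a weak limit
of classical Born-Infeld solutions, or of weak solutions which conserve momentum.
Thus weak completion produces all solenoidal initial conditions with values in
$\Mcal^c$, but in three dimensions it does not produce their evolution under the
augmented system.
\end{remark}

\end{document}
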